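\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}{\hspace*{\fill}$\Box$\endtrivlist}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The local--global problem for linear differential equations by Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. \begin{footnotesize}
Van der Put and Reversat attached to a linear differential operator $L$ on a curve the space $lgl(L)$ of right hand sides that are solvable at every place, modulo those that are solvable globally. They expressed it by differential Galois cohomology and proved that its dimension is finite. A shorter proof of this theorem is given. Finiteness follows from one application of Riemann--Roch, without any study of the singular points. The same construction gives the dimension of $lgl(L)$ for every $L$.
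\end{footnotesize}

\section{Introduction}

In arithmetic, the classes that vanish over all completions of a global field form a Tate--Shafarevich group, and one asks whether this group is finite. Van der Put and Reversat [vdP-R] introduced a counterpart for differential equations. Let $C$ be an algebraically closed field of characteristic $0$ (they take $C=\mathbb{C}$), and let $K$ be a finite extension of $C(z)$ with the derivation $\partial=\frac{d}{dz}$. Consider
\[L=a_n\partial^n+\cdots+a_1\partial+a_0,\qquad a_i\in{\rm M}_m(K),\quad a_n\mbox{ invertible}.\]
The case $m=1$ is a scalar operator. The case $L=\partial+a_0$ is a differential module $M$, written in a basis. With $v$ running over the places of $K$, put
\[lgl(L)=\ker\Big(K^m/L(K^m)\rightarrow\prod_vK_v^m/L(K_v^m)\Big).\]
This note contains:\\
* A short proof of the main theorem of [vdP-R] (Lemma 2.2 and Theorem 6.1 there): {\it $lgl(L)$ is the space of locally trivial classes in the first cohomology of the differential Galois group, and its dimension is finite}. This is Theorem 3.1.\\
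* As by-products, their reciprocity theorem for abelian extensions (Section 4), and one formula for $\dim lgl(L)$ which contains the formulas of their Sections 8 and 9 (Section 5).\\
No result of [vdP-R] is used. Their work on the analytic local theory is not treated here.

\medskip
The finiteness proof in [vdP-R] descends to $C(z)$, chooses a cyclic vector and subtracts the principal parts of the local solutions at the finite places. It then needs that $L$ has a finite dimensional cokernel on $C[z]$, which rests on the indicial polynomial at $\infty$. One can instead appeal to the index theorems of Deligne [D] and Adolphson [Ad], or to Hermite reduction [BCLS], [CDK]. These also analyze the singular points, through indicial polynomials or through the structure of the formal solutions.

That analysis can be omitted. If one subtracts a single function which approximates the given local solutions at {\it all} places, the singular and infinite ones included, then the new right hand side has bounded poles everywhere. For $L=\partial$ this is the classical reduction of differentials of the second kind, see Chevalley [Ch] and Rosenlicht [R]. The observation made here is that it applies unchanged to every $L$.

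The other ingredients have older sources. Lemma 2.1 is the usual homotopy of faithfully flat descent, due to Amitsur [Am] and Grothendieck. It replaces the splitting of a torsor over a finite extension, the injectivity of the regular representation and the averaging used in [vdP-R]. Proposition 4.1 goes back in substance to Kolchin [Ko]. The formula of Theorem 5.1 is not new: it is a form of Deligne's Euler--Poincar\'e formula for the middle extension of a connection, see [D], [Ka, Section 2.9], [Ar] and [FG]. The local count in its proof is that of Malgrange [M] and Adolphson [Ad].

\section{The cokernel of $L$ as a cohomology group}

Let $k$ be a differential field with field of constants $C$, for instance $K$ or $K_v$. We use the following basic facts of Picard--Vessiot theory [vdP-S, Chapter 1]. Let $R$ be a Picard--Vessiot ring over $k$ with Galois group $G$. Its field of fractions has constants $C$ and $G$-invariants $k$. Moreover $R$ is the coordinate ring of a $G$-torsor. This means that
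\begin{equation}\label{torsor}
R\otimes_kR\rightarrow R\otimes_CC[G],\qquad a\otimes b\mapsto\big(\sigma\mapsto a\,\sigma(b)\big)
\end{equation}
is bijective. The target is viewed as the space of regular functions $G\rightarrow R$.

\begin{lemma}
Let $c:G\rightarrow R$ be a regular function with $c(\sigma\tau)=c(\sigma)+\sigma(c(\tau))$. Then there is $y\in R$ with $c(\tau)=\tau(y)-y$ for all $\tau\in G$.
\end{lemma}
\begin{proof}
Write $c(\sigma)=\sum p_i\,\sigma(q_i)$ with $p_i,q_i\in R$. For fixed $\tau$ one has
\[\sum p_i\otimes\tau(q_i)=\sum p_i\otimes q_i+1\otimes c(\tau),\]
because (\ref{torsor}) sends both sides to $\sigma\mapsto c(\sigma\tau)$. Choose a $k$-linear map $\lambda:R\rightarrow k$ with $\lambda(1)=1$ and apply $\lambda\otimes{\rm id}$. For $y=\sum\lambda(p_i)q_i$ this gives $\tau(y)=y+c(\tau)$.
\end{proof}

Let $U_k$ be the universal Picard--Vessiot ring, i.e., the direct limit of the rings $R$, and let $G_k$ be the projective limit of their groups. Let $L$ be as in Section 1, with coefficients in $k$. Its solution space $V=\ker(L,U_k^m)$ has dimension $mn$. The space $H^1(G_k,V)$ consists of the regular cocycles modulo coboundaries. It is the direct limit of the $H^1(G,V)$, taken over the $R$ with $V\subset R^m$.

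Every equation $Ly=f$ with $f\in k^m$ has a solution in $U_k^m$. Indeed, the homogeneous system $Ly=uf,\ u'=0$, written in first order form, has a fundamental matrix over $U_k$. Some column of this matrix has $u\in C^*$.

\begin{proposition}
Send $f\in k^m$ to the class of the cocycle $\sigma\mapsto\sigma(y)-y$, where $y\in U_k^m$ and $Ly=f$. This defines an isomorphism $k^m/L(k^m)\rightarrow H^1(G_k,V)$.
\end{proposition}
\begin{proof}
Another choice of $y$ changes the cocycle by a coboundary, so the map on $k^m$ is well defined and linear. The class of $f$ is zero if and only if $y-w$ is invariant for some $w\in V$, that is, if and only if $f\in L(k^m)$.

Let $c:G\rightarrow V\subset R^m$ be a regular cocycle. Lemma 2.1, applied to each coordinate, gives $y\in R^m$ with $c(\sigma)=\sigma(y)-y$. Since $L(c(\sigma))=0$, the element $f=Ly$ is invariant. Thus $f\in k^m$, and $f$ maps to the class of $c$.
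\end{proof}

\section{Equations over a function field}

Let $g$ be the genus of $K$. At a place $v$ with local parameter $t$ we write $O_v=C[[t]]\subset K_v=C((t))$. The ring of ad\`eles $\A$ consists of the $(x_v)\in\prod K_v$ with $x_v\in O_v$ for almost all $v$. For a divisor $D=\sum d_v\,v$ put
\[O_v(D)=t^{-d_v}O_v,\qquad \A(D)=\prod_vO_v(D),\qquad H^0(D)=K\cap\A(D).\]
We need the following part of the Riemann--Roch theorem [S, Chapter II]:
\begin{equation}\label{rr}
\dim H^0(D)<\infty\ \mbox{ for all }D,\qquad \A=K+\A(D)\ \mbox{ if }\deg D>2g-2.
\end{equation}

For each $v$ choose a differential $K$-embedding $U_K\rightarrow U_{K_v}$. It identifies the solution spaces $V$ of $L$ over $K$ and over $K_v$, and restriction gives a morphism $G_{K_v}\rightarrow G_K$.

\begin{theorem}[van der Put, Reversat]
There is a canonical isomorphism
\[lgl(L)\cong\ker\Big(H^1(G_K,V)\rightarrow\prod_vH^1(G_{K_v},V)\Big),\]
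and this vector space has finite dimension over $C$.
\end{theorem}
\begin{proof}
A solution of $Ly=f$ in $U_K^m$ is also a solution in $U_{K_v}^m$. Hence the isomorphisms of Proposition 2.2 commute with the passage from $K$ to $K_v$. This proves the first statement.

Let $S$ be the finite set of the zeros and poles of $dz$ and the poles of the entries of $a_0,\dots,a_n,a_n^{-1}$. At $v\notin S$ the function $z-z(v)$ is a local parameter, and solving for the Taylor coefficients one after the other gives $L(O_v^m)=O_v^m$. Fix a divisor $D$ with support in $S$ and $\deg D>2g-2$, and put
\[W=K^m\cap L(\A(D)^m).\]
At each place $L$ raises the order of a pole by a bounded amount, and it preserves $O_v^m$ for $v\notin S$. Therefore $W\subset H^0(E)^m$ for some divisor $E$, and $\dim W<\infty$.

{\it The natural map $W\rightarrow lgl(L)$ is surjective}. Let $f\in K^m$, and suppose that $f=Ly_v$ with $y_v\in K_v^m$ for every $v$. If $v\notin S$ is not a pole of $f$, we may take $y_v\in O_v^m$. Then $(y_v)\in\A^m$, and (\ref{rr}) provides $y\in K^m$ with $(y_v-y)\in\A(D)^m$. Now $f-Ly=L\big((y_v-y)_v\big)$ lies in $W$.
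\end{proof}

\begin{remarks}{\rm
(1) One may write $\oplus_v$ for $\prod_v$ in the theorem, since $Ly=f$ is solvable at every $v\notin S$ that is not a pole of $f$.

(2) For $K=C(z)$ one can take $D=0$, and (\ref{rr}) is the decomposition into partial fractions. Then $y$ is the sum of the principal parts of all the $y_v$, including the polynomial part of $y_\infty$.

(3) The argument does not pass through the cokernel on $C[z]$, even implicitly. For example, in characteristic $p$ the cokernel of $\partial$ on $C[z]$ has infinite dimension. Yet the identity $K\cap L(\A)=L(K)+W$ for $K=C(z)$ and $m=1$ still holds, and shows that $(K\cap L(\A))/L(K)$ has finite dimension.}
\end{remarks}

\section{Abelian extensions}

The bijection (\ref{torsor}) also gives the reciprocity theorem of [vdP-R]. For a differential field $F$ write $d(F)=\{y'\mid y\in F\}$ and $dLog(F)=\{y'/y\mid y\in F^*\}$. Let $F$ be the field of fractions of a Picard--Vessiot ring $R$ over $k$ with group $G$, and put
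\[Z^+=(k\cap d(F))/d(k),\qquad Z^\star=(k\cap dLog(F))/dLog(k).\]

\begin{proposition}
The rules $y'\mapsto(\sigma\mapsto\sigma(y)-y)$ and $y'/y\mapsto(\sigma\mapsto\sigma(y)/y)$ define isomorphisms $Z^+\cong\Hom(G,\mathbb{G}_a)$ and $Z^\star\cong\Hom(G,\mathbb{G}_m)$.
\end{proposition}
\begin{proof}
In both cases $y$ satisfies a non zero homogeneous linear differential equation over $k$. Every such element of $F$ lies in $R$ [vdP-S, Corollary 1.38]. So the rules produce morphisms of algebraic groups. A class determines $y$ up to a summand in $k$, respectively a factor in $k^*$, and the morphism is trivial exactly when $y\in k$. Hence both maps are well defined and injective.

By Lemma 2.1, a morphism $G\rightarrow\mathbb{G}_a$ has the form $\sigma\mapsto\sigma(y)-y$. Then $y'$ is invariant and lies in $k$. Write a character as $\chi(\sigma)=\sum p_i\,\sigma(q_i)$, with the $p_i$ linearly independent over $k$ and $q_1\neq0$. By (\ref{torsor}) one has $\sum p_i\otimes\tau(q_i)=\chi(\tau)\sum p_i\otimes q_i$. Hence $\tau(q_1)=\chi(\tau)q_1$ and $q_1'/q_1\in k$.
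\end{proof}

An abelian $G$ is the product of a vector group $G^+$ and a diagonalizable group $G^\star$. Dualizing, one finds $G^+\cong\Hom_C(Z^+,C)$ and $G^\star\cong\Hom_{\mathbb{Z}}(Z^\star,C^*)$, with $Z^+$ of finite dimension and $Z^\star$ finitely generated. This is Theorem 7.1 of [vdP-R].

\section{The dimension of $lgl(L)$}

\subsection{The general formula}

Let $m=1$ and let $L^*=\sum(-\partial)^ia_i$ be the adjoint of $L$. Put
\[h=\dim\ker(L,K),\qquad h^*=\dim\ker(L^*,K),\qquad h_v=\dim\ker(L,K_v).\]
At a place $v$ write $L=\sum b_i\,(t\frac{d}{dt})^i$ with $b_i\in K_v$, and put
\[\delta_v=\max_i(-v(b_i)),\qquad irr_v=\delta_v+v(b_n)\geq0.\]
The integer $irr_v$ is the irregularity of [M]. By the criterion of Fuchs [vdP-S, Section 3.1], it vanishes exactly when $v$ is at worst a regular singular point. For $v\notin S$ one has $irr_v=0$ and $h_v=n$, and $\ker(L,K_v)\subset O_v$.

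We now use Riemann--Roch and duality in full [S, Chapter II]:\\
(a) $\dim H^0(D)-\dim\A/(K+\A(D))=\deg D+1-g$ for every divisor $D$.\\
(b) The map $u\mapsto\big(x\mapsto\sum_v\Res_v(ux_v\,dz)\big)$ is a bijection from $K$ onto the space of linear forms on $\A$ that vanish on $K+\A(D)$ for some $D$.

\begin{theorem}
$\displaystyle\dim lgl(L)=h+h^*+n(2g-2)+\sum_v(n-h_v+irr_v)$.
\end{theorem}
\begin{proof}
Take $S,D,W$ as in the proof of Theorem 3.1, with $D$ so large that $\ker(L,K_v)\subset O_v(D)$ for all $v$. Put $\Gamma=L(\A(D))$, so that $W=K\cap\Gamma$.

(1) {\it The kernel of $W\rightarrow lgl(L)$}. If $y\in K$ and $Ly\in\Gamma$, then $y$ lies in $O_v(D)+\ker(L,K_v)=O_v(D)$ for all $v$. So there is an exact sequence
\[0\rightarrow\ker(L,K)\rightarrow H^0(D)\stackrel{L}{\rightarrow}W\rightarrow lgl(L)\rightarrow0,\]
and $\dim lgl(L)=h+\dim W-(\deg D+1-g)$.

(2) {\it The size of $\Gamma$}. One has $L(t^j)=P_v(j)\,t^{j-\delta_v}+$ higher terms, where $P_v$ is a non zero polynomial. If $s$ exceeds all integer roots of $P_v$, then $L$ maps $t^sO_v$ bijectively onto $t^{s-\delta_v}O_v$, as one sees by solving term by term. Choose $D'\leq D$ with support in $S$ such that, for each $v\in S$, $O_v(D')$ is such a $t^sO_v$. Then
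\[L(\A(D'))=\A(E'),\qquad\mbox{where }E'=D'+\sum_{v\in S}\delta_v\,v.\]
The surjection $L:\A(D)/\A(D')\rightarrow\Gamma/\A(E')$ has kernel isomorphic to $\oplus_{v\in S}\ker(L,K_v)$. Hence $\dim\Gamma/\A(E')=\deg D-\deg D'-\sum_{v\in S}h_v$. The exact sequence
\[0\rightarrow H^0(E')\rightarrow W\rightarrow\frac{\Gamma}{\A(E')}\rightarrow\frac{\A}{K+\A(E')}\rightarrow\frac{\A}{K+\Gamma}\rightarrow0\]
and (a), applied to $E'$, give
\[\dim W=\dim\A/(K+\Gamma)+\deg D+1-g+\sum_{v\in S}(\delta_v-h_v).\]

(3) {\it The space $\A/(K+\Gamma)$ has dimension $h^*$}. Since $\Gamma\supset\A(E')$, (b) identifies its dual with the space of $u\in K$ such that $\sum_v\Res_v(u\,L(y_v)\,dz)=0$ for all $(y_v)\in\A(D)$. Integration by parts gives
\begin{equation}\label{parts}
\Res_v(u\,L(y_v)\,dz)=\Res_v(L^*(u)\,y_v\,dz).
\end{equation}
So the condition says that the form attached to $L^*u$ vanishes on $K+\A(D)=\A$. This means $L^*u=0$.

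Together, (1), (2) and (3) give $\dim lgl(L)=h+h^*+\sum_{v\in S}(\delta_v-h_v)$. From $\partial=(t\frac{dz}{dt})^{-1}\,t\frac{d}{dt}$ one obtains $v(b_n)=v(a_n)-n-n\,v(dz)$, and so
\[\delta_v=n+irr_v+n\,v(dz)-v(a_n).\]
The set $S$ contains the zeros and poles of $dz$ and of $a_n$. Therefore $\sum_{v\in S}v(dz)=2g-2$ and $\sum_{v\in S}v(a_n)=0$, and the formula follows.
\end{proof}

{\it The formula also holds for a differential module $M$ of dimension $n$}, where $h,h^*,h_v$ are the dimensions of the kernel of $\partial$ on $M$, on its dual $M^*$ and on $K_v\otimes M$. Indeed, $M^*$ has a cyclic vector [vdP-S, Section 2.1]. In the corresponding coordinates on $M$ one has
\[\partial(y_1,\dots,y_n)=(y_1'-y_2,\ \dots,\ y_{n-1}'-y_n,\ y_n'+a_{n-1}y_n+\cdots+a_0y_1).\]
Put $L=\partial^n+\sum_{i<n}a_i\partial^i$. The maps $y\mapsto(y,y',\dots,y^{(n-1)})$ and $f\mapsto(0,\dots,0,f)$ identify the kernel and cokernel of $L$ with those of $\partial$, over $K$ and over each $K_v$. A linear form $\sum u_iy_i$ is horizontal if and only if $u_{i-1}=a_{i-1}u_n-u_i'$ for $1\leq i\leq n$, where $u_0=0$. These equations express the $u_i$ in terms of $u_n$ and impose $L^*u_n=0$.

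\subsection{Abelian and regular singular equations}

Let $T$ denote the set of the places with $h_v<n$. The next statement contains 8.1, 8.4, 8.9, 8.10, 8.11 and 9.1 of [vdP-R].

\begin{corollary}
{\rm (i)} $\dim lgl(\partial)=2g$.\\
{\rm (ii)} If $L=\partial-f$ has no non zero solution in $K$, then
\[\dim lgl(L)=2g-2+\#T+\sum_virr_v,\qquad irr_v=\max(0,-1-v(f\,dz)).\]
{\rm (iii)} Let $L=\partial-fN$, where $N$ is a nilpotent Jordan block of size $n\geq2$ and $f\,dz$ is not exact. Then $T=\{v\mid\Res_v(f\,dz)\neq0\}$ and
\[\dim lgl(L)=2g+(n-1)(2g-2+\#T).\]
{\rm (iv)} Let $M$ be a regular singular module of dimension $n$ over $C(z)$ with singular points $p_1,\dots,p_r$. If some $h_{p_i}$ is zero, then
\[\dim lgl(M)=(r-2)n-\sum_ih_{p_i}.\]
\end{corollary}
\begin{proof}
(i) Here $h=h^*=h_v=1$ and $irr_v=0$ for all $v$.

(ii) The inverse of a non zero solution of $L^*$ solves $L$. Hence $h=h^*=0$.

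(iii) The equations are $y_i'=fy_{i+1}$ for $i<n$ and $y_n'=0$. The last non zero coordinate $y_j$ of a solution in $K^n$ is constant, and $j>1$ would make $f\,dz$ exact. So $h=1$, and likewise $h^*=1$. At $v$ write $f\,dz=dq+\rho\,\frac{dt}{t}$ with $q\in K_v$ and $\rho\in C$. The substitution $y=\exp(qN)w$ leads to $t\frac{dw}{dt}=\rho Nw$. Thus $irr_v=0$, and the solutions $w\in K_v^n$ are the constant vectors killed by $\rho N$. So $h_v=n$ if $\rho=0$, and $h_v=1$ otherwise.

(iv) All $irr_v$ vanish and $h=0$. It remains to show that $h^*=0$. Represent $M$ by a scalar operator $L$ and take $v$ with $h_v=0$. Let $s$ be as in step (2) above and let $j\leq s$. The map $t^jO_v/t^sO_v\rightarrow t^{j-\delta_v}O_v/t^{s-\delta_v}O_v$ induced by $L$ is injective, and hence bijective by dimension. Therefore $L(K_v)=K_v$, and (\ref{parts}) shows that $L^*u=0$ implies $u=0$.
\end{proof}

\begin{example}{\rm
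The Airy operator $L=\partial^2-z$ over $C(z)$ is neither abelian nor regular singular. At $\infty$ it equals $t^2(t\frac{d}{dt})^2+t^2(t\frac{d}{dt})-t^{-1}$. So $irr_\infty=3$ and $P_\infty=-1$, whence $h_\infty=0$. Since $L^*=L$, one has $h=h^*=0$, and $\dim lgl(L)=-4+2+3=1$.}
\end{example}

\noindent{\bf References}\\
\noindent [Ad] A.~Adolphson -- {\it An index theorem for $p$-adic differential operators} -- Trans. Amer. Math. Soc. 216, 279--293, 1976.\\
\noindent [Am] S.A.~Amitsur -- {\it Simple algebras and cohomology groups of arbitrary fields} -- Trans. Amer. Math. Soc. 90, 73--112, 1959.\\
\noindent [Ar] D.~Arinkin -- {\it Fourier transform and middle convolution for irregular $\mathcal{D}$-modules} -- arXiv:0808.0699.\\
\noindent [BCLS] A.~Bostan, F.~Chyzak, P.~Lairez and B.~Salvy -- {\it Generalized Hermite reduction, creative telescoping and definite integration of D-finite functions} -- ISSAC 2018, arXiv:1805.03445.\\
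\noindent [CDK] S.~Chen, L.~Du and M.~Kauers -- {\it Hermite reduction for D-finite functions via integral bases} -- arXiv:2302.04652.\\
\noindent [Ch] C.~Chevalley -- {\it Introduction to the Theory of Algebraic Functions of One Variable} -- Mathematical Surveys 6, AMS, 1951.\\
\noindent [D] P.~Deligne -- {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers} -- Lecture Notes in Mathematics 163, Springer, 1970.\\
\noindent [FG] E.~Frenkel and B.~Gross -- {\it A rigid irregular connection on the projective line} -- Ann. of Math. 170, 2009, arXiv:0901.2163.\\
\noindent [Ka] N.M.~Katz -- {\it Exponential Sums and Differential Equations} -- Annals of Mathematics Studies 124, Princeton, 1990.\\
\noindent [Ko] E.R.~Kolchin -- {\it Differential Algebra and Algebraic Groups} -- Academic Press, 1973.\\
\noindent [M] B.~Malgrange -- {\it Sur les points singuliers des \'equations diff\'erentielles} -- Enseign. Math. 20, 1974.\\
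\noindent [R] M.~Rosenlicht -- {\it Differentials of the second kind for algebraic function fields of one variable} -- Ann. of Math. 57, 517--523, 1953.\\
\noindent [S] J.-P.~Serre -- {\it Algebraic Groups and Class Fields} -- Graduate Texts in Mathematics 117, Springer, 1988.\\
\noindent [vdP-R] M.~van der Put and M.~Reversat -- {\it A local--global problem for linear differential equations} -- Pacific J. Math. 238, 171--199, 2008. Numbers refer to arXiv:0711.0815.\\
\noindent [vdP-S] M.~van der Put and M.F.~Singer -- {\it Galois Theory of Linear Differential Equations} -- Grundlehren 328, Springer, 2003.

\end{document}
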